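\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ks}{\kappa_\sigma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
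\numberwithin{equation}{section}

\begin{document}

\title{On slopes and discrepancies of klt Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Jiao's theorem that only finitely many negative
discrepancies occur on klt Calabi--Yau varieties of a given dimension. A slope
estimate for the tangent sheaf replaces the towers of Fano fibrations. The
proof uses neither the boundedness of rationally connected Calabi--Yau pairs
nor any case of the index conjecture.
\end{abstract}

\maketitle
\tableofcontents

The ground field is $\C$.

\section{Introduction}

By a Calabi--Yau pair we mean a projective lc pair $(X,\Delta)$ whose log
canonical divisor is $\Q$-linearly trivial. Our aim is a simpler proof of the
following theorem of Jiao \cite[Theorems 1.1 and 4.4]{Jia24}. The case
$\Delta=0$ is the main theorem of that paper.

\begin{thm}\label{main}
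For all $d,r\in\N$ there is $l=l(d,r)\in\N$ with the following property.

If $(X,\Delta)$ is a klt Calabi--Yau pair of dimension $d$ with $r\Delta$
integral, then $l\cdot a(E,X,\Delta)\in\mathbb Z$ for every prime divisor $E$
over $X$ with negative discrepancy $a(E,X,\Delta)$. Equivalently, for every
projective crepant birational morphism $(Y,B_Y)\to(X,\Delta)$, the positive
part of $lB_Y$ is integral.
\end{thm}

The global ACC \cite{HMX14} keeps these discrepancies away from $-1$, but it
does not prevent them from tending to $0$. The proof in \cite{Jia24}
constructs a tower of Fano contractions without very exceptional divisors and
shows that it becomes a product in codimension one after a finite base change.
It then applies to the fiber Birkar's boundedness theorem for rationally
connected Calabi--Yau pairs \cite[Theorem 1.6]{Bir23b}. That theorem rests on
the solution of the M\textsuperscript{c}Kernan--Shokurov conjecture, and it
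already contains the rationally connected case of Theorem \ref{main}
\cite[Corollary 1.8]{Bir23b}. Theorem \ref{main} also follows from the recent
proofs of the index conjecture \cite{OAI26,HLS26}, which establish much more
with heavier tools; for instance, \cite{HLS26} uses the existence of good
minimal models.

We use none of these boundedness or index theorems, and no canonical bundle
formula or moduli of pairs. Our deepest inputs are \cite{BCHM10}, the global
ACC, the algebraicity criterion of Campana and P\u{a}un \cite{CP19}, and
Birkar's effective birationality for Weil divisors \cite{Bir23a}, which relies
on the BAB theorem. The quoted results are stated in Section 2. Our constant
$l$ is not explicit, and we do not reprove the structure theorem
\cite[Theorem 1.5]{Jia24}.

\medskip
\noindent\textbf{Sketch of the proof}. Let $Y\to X$ extract $E$ alone. Suppose
that every nonzero torsion-free quotient $\cQ$ of $T_Y$ has pseudo-effective,
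numerically nonzero first Chern class. If $N$ is a big Weil divisor of least
degree on $Y$, then no $N-c_1(\cQ)$ is big. By duality we obtain a movable
curve class on which $N$ is small and $T_Y$ is positive, and a count of jets
gives $\vol(N)\le 2(2d^3)^d$. This is the main new step. If the assumption on
quotients fails, the positive part of $T_Y$ defines a fibration whose fiber
carries the same discrepancy, and we use induction on $d$.

Given $N$, effective birationality provides a bounded birational model of $Y$.
Applied a second time, it controls the divisors of $Y$ missing from this model,
and we extract them all by a bounded modification. The discrepancy of $E$ can
then be read from a divisor of numerical dimension zero whose class lies in a
bounded family. Such divisors have bounded denominators by semicontinuity.

Several ideas come from earlier work. Passing to a fiber and contracting a
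divisor of numerical dimension zero there is taken from \cite{Jia24}. The use
of the positive part of $T_Y$ follows \cite{CP19} and Ou \cite{Ou17}. Lemma
\ref{jets} is the method of Ran and Clemens \cite{RC00} for movable classes;
see \cite{LZ26,BY26} for recent versions. The sum of curve classes in Lemma
\ref{small} imitates the gluing of free curves in \cite{KMM92}. Section 4 uses
the approach to log birational boundedness of \cite{HMX13}, and Demailly
approximation in the form of \cite{DEL00}. For related work on semicontinuity
and on boundedness of varieties of Calabi--Yau type, see \cite{Jia25}.

\section{Preliminaries}

\subsection{Notation and basic definitions}
Weil divisors have integer coefficients. We write $D=D^+-D^-$ for the positive
and negative parts of a $\Q$-divisor. The log discrepancy is
$A_{X,\Delta}(E)=1+a(E,X,\Delta)$, and $A_X=A_{X,0}$. A pair is
$\epsilon$-lc if all its log discrepancies are at least $\epsilon$, where
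$0<\epsilon\le1$. A birational map is a \emph{birational contraction} if its
inverse contracts no divisor.

Suppose that $X$ is projective and $K_X+\Delta\sim_\Q0$, with $\Delta$ not
necessarily effective. Choose $n$ and a rational $n$-canonical form $\omega$
with divisor $-n\Delta$. On each normal projective variety $V$ birational to
$X$ put $B_V=-\frac1n\dv_V\omega$, and let $\Delta_V$ be the strict transform
of $\Delta$. Then $K_V+B_V\sim_\Q0$, and all the sub-pairs $(V,B_V)$ have the
same discrepancies.

Let $(X,\Delta)$ be a klt Calabi--Yau pair and $E$ an exceptional prime divisor
over $X$ with discrepancy $-b<0$. By \cite[Corollary 1.4.3]{BCHM10} there is a
projective birational morphism $Y\to X$, with $Y$ being $\Q$-factorial, whose
only exceptional divisor is $E$. We call it an \emph{extraction} of $E$. Here
$B_Y=\Delta_Y+bE$, so $(Y,B_Y)$ is a klt Calabi--Yau pair.

\subsection{Numerical dimension}
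We use Nakayama's numerical dimension $\ks(L)$ of a $\Q$-Cartier $\Q$-divisor
$L$ on a normal projective variety \cite[Chapter V]{Nak04}. It depends only on
the numerical class and is invariant under surjective pullback. It is
nonnegative exactly when $L$ is pseudo-effective. In that case it is zero
exactly when $h^0(\lfloor nL\rfloor+H)$ is bounded in $n$ for every ample $H$.

\begin{itemize}
\item[(N1)] On a smooth variety, $\ks(L)=0$ implies $L\equiv N_\sigma(L)$
\cite[V.1.12, V.2.7]{Nak04}. Then $N_\sigma(L)$ is the only effective
$\mathbb R$-divisor in the class of $L$, and so it has rational coefficients.
If moreover $L$ is nef, then $L\equiv0$.

\item[(N2)] An effective divisor contracted by a birational contraction has
$\ks=0$. If $g$ is surjective and generically finite and $R$ is
$g$-exceptional, then $\ks(g^*L+R)\le\ks(L)$. Both facts follow by pushing
sections forward, in the second case to the Stein factorization.

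\item[(N3)] Let $W\to Z$ be a surjective morphism of smooth projective
varieties with connected very general fiber $F$, and let $\Gamma$ be an snc
$\Q$-boundary on $W$. Then
$\ks(K_{W/Z}+\Gamma)\ge\ks(K_F+\Gamma|_F)$. This is \cite[V.4.1]{Nak04} in the
corrected form \cite[(3.3)]{Fuj20}, with $Q=0$.

\item[(N4)] A projective $\Q$-factorial klt pair $(F,\Gamma)$ with
$\ks(K_F+\Gamma)=0$ has a minimal model \cite{Dru11,Gon11}.
\end{itemize}

\subsection{Slopes}
Let $Y$ be a normal projective $\Q$-factorial variety. A class
$\alpha\in N_1(Y)_{\mathbb R}$ is \emph{movable} if it is nonnegative on the
pseudo-effective cone. The slope of a nonzero torsion-free sheaf $\cG$ is
$c_1(\cG)\cdot\alpha/\operatorname{rk}\cG$. For a saturated subsheaf
$\cF\subset T_Y$ put $K_\cF=-c_1(\cF)$.

\begin{itemize}
\item[(S1)] Harder--Narasimhan filtrations exist. Their extreme slopes
$\mu^{\max}_\alpha$ and $\mu^{\min}_\alpha$ are additive under reflexive tensor
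products \cite[Section 2 and Theorem 4.2]{GKP16}.

\item[(S2)] If $\cF\subset T_Y$ is saturated and closed under the Lie bracket,
and $\mu^{\min}_\alpha(\cF)>0$, then its general leaves are algebraic and
rationally connected \cite[Theorem 1.1]{CP19}. In particular $\cF$ is the
tangent sheaf to the fibers of a rational fibration $Y\dashrightarrow Z$.
\end{itemize}

Both statements pass from a resolution $p\colon W\to Y$ to $Y$. Indeed the class
$D\mapsto p_*D\cdot\alpha$ is movable on $W$ by \cite{BDPP13}, and it vanishes
on exceptional divisors, so it gives the same slopes.

\subsection{Boundedness}

\begin{thm}\label{acc}
Given $d,r$, there is $\epsilon>0$ such that every klt Calabi--Yau pair
$(X,\Delta)$ of dimension $d$ with $r\Delta$ integral is $\epsilon$-lc.
\end{thm}

\begin{proof}
Otherwise there are extractions $(Y,\Delta_Y+bE)$ with $b$ strictly increasing
to $1$. But if Calabi--Yau pairs of dimension $d$ have coefficients in a fixed
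DCC set, then these coefficients lie in a finite set
\cite[Theorem 1.5]{HMX14}.
\end{proof}

\begin{thm}\label{eff}
Given $d,\epsilon$, there is $m\in\N$ such that $|mN|$ defines a birational map
for every big Weil divisor $N$ on a $\Q$-factorial $\epsilon$-lc Calabi--Yau
pair $(Y,B_Y)$ of dimension $d$. In particular $\vol(N)\ge m^{-d}$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.1]{Bir23a}, such an $m$ exists for nef and big Weil divisors
$N$ on projective $\epsilon$-lc varieties $Y$ of dimension $d$ with $N-K_Y$
pseudo-effective. To reduce to this, take $0\le G\sim_\Q N$ and a minimal model
$Y'$ of $(Y,B_Y+\delta G)$ for small $\delta>0$ \cite{BCHM10}. The pushforward
$N'$ of $N$ is nef and big, and $H^0(mN')=H^0(mN)$. Moreover $(Y',B_{Y'})$ is
an $\epsilon$-lc pair, and $N'-K_{Y'}\sim_\Q N'+B_{Y'}$ is big.
\end{proof}

We need three standard facts. First, let $M$ be a base point free divisor
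defining a birational morphism on a smooth projective $d$-fold $W$, and let
$\Sigma$ be a reduced divisor. Then \cite[Lemma 3.2]{HMX13} says that
\begin{equation}\label{hmx}
\Sigma\cdot\big((4d+2)M\big)^{d-1}\le2^d\vol\big(K_W+\Sigma+(4d+2)M\big).
\end{equation}

Next, let $H$ be very ample on a smooth projective $d$-fold $P$, let
$\Lambda\ge0$ be a $\Q$-divisor, and write $\deg\Lambda=\Lambda\cdot H^{d-1}$.
Then
\begin{equation}\label{proj}
(\deg\Lambda)H-\Lambda\quad\text{is semiample.}
\end{equation}
Indeed, given $x\in P$, the divisor $\pi^*\pi_*\Lambda-\Lambda$ is effective
and misses $x$ for a general linear projection $\pi\colon P\to\mathbb P^d$.

Finally, the multiplier ideal of $\Lambda$ satisfies
\begin{gather}
\cJ(\Lambda)\otimes\cO_P(K_P+L+(d+1)H)\ \text{ is globally generated},
\label{gg}\\
\ord_D\Lambda-A_P(D)<\ord_D\cJ(\Lambda)\le\ord_D\Lambda\label{approx}
\end{gather}
for every Cartier divisor $L$ with $L-\Lambda$ nef and every prime divisor $D$
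over $P$. Here \eqref{gg} is \cite[9.4.26]{Laz04}. The left side of
\eqref{approx} follows from the definition. The right side follows from
subadditivity \cite[9.5.20]{Laz04}, which gives
$\cO_P(-n\Lambda)=\cJ(n\Lambda)\subset\cJ(\Lambda)^n$ for divisible $n$.

Now let $(P,H)$ run over projective $d$-folds, possibly singular, with $H$ very
ample and $H^d$ bounded. We call a collection of birational morphisms
$\pi\colon V\to P$ \emph{bounded} if each $V$ is smooth and has a very ample
divisor $H_V$ with $|c\pi^*H-H_V|\ne\emptyset$, for one constant $c$. The
varieties $P$, together with effective Weil divisors of bounded degree and
ideals generated in bounded degree, lie in finitely many families. Resolving
the generic fibers and using Noetherian induction gives bounded log resolutions
of these data. They remain bounded after a bounded number of rounds of blowing
up the strata of the resulting snc divisors.

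\begin{lemma}\label{family}
Let $\cV\to S$ be a smooth projective family of $d$-dimensional varieties over
a base of finite type, and let $\cL$ be a Cartier divisor on $\cV$. There is
$l\in\N$ such that $lG$ is integral whenever $G$ is an effective $\Q$-divisor
on a closed fiber $\cV_s$ with $G\equiv\cL_s$ and $\ks(G)=0$.
\end{lemma}

\begin{proof}
By Noetherian induction we may assume that $S$ is integral, and it is enough to
treat a dense open subset. So we may assume that the set $S_0$ of points
admitting such a $G$ is dense. Let $\cH$ be relatively very ample, and let
$\bar\eta$ be the geometric generic point.

For $s\in S_0$ and $n\in\N$, applying \eqref{gg} to $nG$ shows that
$K_{\cV_s}+n\cL_s+(d+1)\cH_s$ has a nonzero section. By semicontinuity the same
holds over $\bar\eta$, so $\cL_{\bar\eta}$ is pseudo-effective. Semicontinuity
also gives $h^0(n\cL_{\bar\eta}+k\cH_{\bar\eta})\le h^0(n\cL_s+k\cH_s)$. For
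fixed $k$ and $s\in S_0$ the right side is bounded in $n$. Hence
$\ks(\cL_{\bar\eta})=0$.

By (N1), applied over $\overline{\C(S)}\cong\C$, the divisor $\cL_{\bar\eta}$
is numerically equivalent to an effective $\Q$-divisor. After shrinking $S$ and
passing to a finite cover, it spreads out to a $\Q$-divisor $\cG\ge0$ which
contains no fiber and satisfies $\cG_s\equiv\cL_s$ for all $s$. The uniqueness
in (N1) gives $G=\cG_s$. So it suffices to choose $l$ with $l\cG$ Cartier.
\end{proof}

\section{Slopes and fibrations in Calabi--Yau pairs}

This section proves the following dichotomy.

\begin{prop}\label{dichotomy}
Let $(X,\Delta)$ be a klt Calabi--Yau pair of dimension $d$, and let $Y\to X$
be an extraction of a divisor $E$ with discrepancy $-b<0$. Then at least one of
the following holds.
\begin{enumerate}
\item There is a big Weil divisor $N$ on $Y$ with $\vol(N)\le2(2d^3)^d$.
\item The number $-b$ is a discrepancy of a klt Calabi--Yau pair $(X',\Delta')$
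of dimension less than $d$, and the coefficients of $\Delta'$ are among those
of $\Delta$.
\end{enumerate}
\end{prop}

In the next three lemmas, $Y$ is any normal projective $\Q$-factorial variety
of dimension $d$.

\begin{lemma}\label{jets}
Let $\alpha$ be a movable class with $\mu:=\mu^{\min}_\alpha(T_Y)>0$, and let
$N$ be a big Weil divisor. Then $\vol(N)\le2(2\tau)^d$, where
$\tau=N\cdot\alpha/\mu$.
\end{lemma}

\begin{proof}
First Chern classes can be computed on the smooth locus $U$. Fix $n\in\N$. Let
$\cK_0=H^0(Y,nN)\otimes\cO_U$, and for $j\ge1$ let $\cK_j$ be the kernel of the
evaluation map from $\cK_0$ to the bundle of $(j-1)$-jets of $\cO_U(nN)$. Then
$\cK_j=0$ for $j\gg0$, and
\[
\cK_j/\cK_{j+1}\hookrightarrow\Sym^j\Omega_U\otimes\cO_U(nN).
\]
Let $\rho_j$ be the rank of the left side, so that $\sum\rho_j=h^0(nN)$. By
(S1),
\[
0=c_1(\cK_0)\cdot\alpha\le\sum_j\rho_j\,(nN\cdot\alpha-j\mu).
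\]
Thus $\sum j\rho_j\le n\tau\sum\rho_j$, and the indices $j\le2n\tau$ account
for at least half of $\sum\rho_j$. Since $\rho_j\le\binom{j+d-1}{d-1}$, we get
$h^0(nN)\le2\binom{\lfloor2n\tau\rfloor+d}{d}$. Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{small}
Assume that $c_1(\cQ)$ is pseudo-effective and not numerically trivial for
every nonzero torsion-free quotient $\cQ$ of $T_Y$. Then $Y$ has a big Weil
divisor $N$ with $\vol(N)\le2(2d^3)^d$.
\end{lemma}

\begin{proof}
Fix a very ample divisor $H$, and choose a big Weil divisor $N$ minimizing the
positive integer $N\cdot H^{d-1}$. For each $\cQ$ as in the statement we have
$c_1(\cQ)\cdot H^{d-1}>0$, so the Weil divisor $N-c_1(\cQ)$ is not big. It is
therefore nonpositive on some nonzero movable class $\alpha_\cQ$. After
scaling,
\[
N\cdot\alpha_\cQ=1\le c_1(\cQ)\cdot\alpha_\cQ.
\]

Define saturated subsheaves
$0=\cF_0\subsetneq\cF_1\subsetneq\dots\subsetneq\cF_k=T_Y$ as follows. Given
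$\cF_{i-1}\ne T_Y$, put $\alpha_i=\alpha_{T_Y/\cF_{i-1}}$, and let
$\cF_i/\cF_{i-1}$ be the first term of the Harder--Narasimhan filtration of
$T_Y/\cF_{i-1}$ with respect to $\alpha_i$. It is $\alpha_i$-semistable of
slope at least $1/d$. The class $\alpha=\alpha_1+\dots+\alpha_k$ satisfies
$N\cdot\alpha=k\le d$.

Let $\cQ$ be a nonzero torsion-free quotient of $T_Y$. Take the least $i$ for
which the image $\cI$ of $\cF_i$ in $\cQ$ is nonzero. Then $\cI$ is a quotient
of $\cF_i/\cF_{i-1}$, so $c_1(\cI)\cdot\alpha_i\ge1/d$. Both $\cQ$ and
$\cQ/\cI$ are quotients of $T_Y$. Their first Chern classes are
pseudo-effective, since torsion only adds an effective divisor. Hence
\[
c_1(\cQ)\cdot\alpha\ge c_1(\cQ)\cdot\alpha_i\ge c_1(\cI)\cdot\alpha_i\ge1/d.
\]
So $\mu^{\min}_\alpha(T_Y)\ge1/d^2$, and Lemma \ref{jets} applies with
$\tau\le d^3$.
\end{proof}

The last lemma restates (N3) for foliations, by the usual covering trick.

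\begin{lemma}\label{positive}
Let $p\colon W\to Y$ be a resolution, and let $W\to Z$, $F$, $\Gamma$ be as in
\textup{(N3)}, with every component of $\Gamma$ horizontal over $Z$. Let
$\cF\subset T_Y$ be the saturated subsheaf tangent to the fibers. Then
\[
\ks(K_\cF+p_*\Gamma)\ge\ks(K_F+\Gamma|_F).
\]
\end{lemma}

\begin{proof}
For a vertical prime divisor $D\subset Y$, the restriction of $\ord_D$ to
$\C(Z)$ is $e_D\ord_{C_D}$ for a prime divisor $C_D$ over $Z$. With finitely
many exceptions, $e_D=1$ and $C_D$ lies on $Z$. Put $e=\prod e_D$, and choose
$t\in\C(Z)^*$ of order one along each $C_D$ with $e_D>1$. Let
$h\colon Y'\to Y$ be the normalization in $\C(Y)(t^{1/e})$, and let $Z'\to Z$
be a smooth projective model of $\C(Z)(t^{1/e})$. By Abhyankar's lemma, all the
corresponding multiplicities for $Y'\dashrightarrow Z'$ equal $1$. After
blowing up $Z'$, this map is therefore smooth at the generic point of every
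prime divisor of $Y'$.

The cover $h$ ramifies only over vertical divisors. Near a general point of
such a divisor there are analytic coordinates on $Y$ in which $\cF$ is spanned
by some of $\partial/\partial x_2,\dots,\partial/\partial x_d$ and $h$ extracts
a root of $x_1$. So in codimension one $h^*\cF$ is the relative tangent sheaf
of $Y'$ over $Z'$, and $K_{Y'/Z'}\sim h^*K_\cF$.

Let $W'$ be a log resolution of the main component of $W\times_ZZ'$ which does
not change the general fiber. Let $\Gamma'$ be the horizontal part of the
pullback of $\Gamma$, and let $g\colon W'\to Y$ be the induced morphism. We
have shown that $K_{W'/Z'}+\Gamma'\sim_\Q g^*(K_\cF+p_*\Gamma)+R$ with $R$
exceptional for $g$. Apply (N2) and (N3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
If the hypothesis of Lemma \ref{small} holds, we get (1). Otherwise there are a
nonzero torsion-free quotient $\cQ$ of $T_Y$ and a class $\alpha$ in the
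interior of the movable cone with $c_1(\cQ)\cdot\alpha\le0$. Note that $\alpha$
is positive on every nonzero pseudo-effective class.

Let $\cF\subset T_Y$ be the part of the Harder--Narasimhan filtration with
positive $\alpha$-slopes. Then $\cF\ne T_Y$, and $\cF\neq0$ because
$-K_Y\cdot\alpha=B_Y\cdot\alpha>0$. The Lie bracket
$\bigwedge^2\cF\to T_Y/\cF$ vanishes by (S1), since
$2\mu^{\min}_\alpha(\cF)>0\ge\mu^{\max}_\alpha(T_Y/\cF)$. By (S2) there are a
log resolution $p\colon W\to Y$ of $(Y,B_Y)$ and a fibration $W\to Z$ onto a
smooth projective variety which induces $\cF$. Its very general fiber $F$ has
dimension less than $d$. Put $B_F=B_W|_F$. Then $K_F+B_F\sim_\Q0$, and $B_F$ is
snc with coefficients less than $1$.

Let $\Gamma$ be the horizontal part of $B_W^+$. Since $\Gamma|_F\ge B_F$, Lemma
\ref{positive} shows that $K_\cF+p_*\Gamma$ is pseudo-effective. Now
\[
c_1(T_Y/\cF)\equiv K_\cF+B_Y=(K_\cF+p_*\Gamma)+(B_Y-p_*\Gamma).
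\]
The left side is nonpositive on $\alpha$, and the last term is the vertical
part of the effective divisor $B_Y$. Hence both terms on the right are
numerically trivial. So $B_Y=p_*\Gamma$, the divisor $E$ is horizontal, and
$K_\cF+B_Y\equiv0$.

Let $R$ be the sum of the horizontal prime divisors of $W$ that are exceptional
over $X$. Fix a rational $\delta>0$ such that $(W,\Gamma+\delta R)$ is klt.
Then $K_\cF+p_*(\Gamma+\delta R)\equiv\delta E$, which has $\ks=0$ by (N2).
Applying Lemma \ref{positive} again, we find that
\[
G:=(B_W^-+\delta R)|_F\sim_\Q K_F+(\Gamma+\delta R)|_F
\]
has $\ks(G)=0$. Let $F\dashrightarrow X'$ be a minimal model of
$(F,(\Gamma+\delta R)|_F)$, given by (N4). The pushforward of $G$ is effective
and nef with $\ks=0$, so it is zero by (N1). Thus $R|_F$ is contracted, and the
pushforward $\Delta'$ of $B_F$ equals that of $\Delta_W|_F$. In particular
$\Delta'$ is effective, and its coefficients are among those of $\Delta$. By
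Section 2.1, $(X',\Delta')$ is a klt Calabi--Yau pair with the same
discrepancies as $(F,B_F)$. Any component of $E|_F$ has discrepancy $-b$, which
proves (2).
\end{proof}

\begin{rem}
Under the hypothesis of Lemma \ref{small}, the variety $Y$ is rationally
connected by (S2). So a reader who grants \cite[Corollary 1.8]{Bir23b} already
has Theorem \ref{main} from Lemma \ref{positive} and the proof above. Lemmas
\ref{family}, \ref{jets}, \ref{small} and the next section remove the need for
that result.
\end{rem}

\section{Proof of the main result}

In the next two statements, $(Y,B_Y)$ is a $\Q$-factorial $\epsilon$-lc
Calabi--Yau pair of dimension $d$, and $m$ is given by Theorem \ref{eff}.
``Bounded'' means bounded in terms of $d$, $\epsilon$ and $v$.

A \emph{$v$-model} of $Y$ is a smooth projective variety $P$ birational to $Y$,
with a very ample divisor $H$, such that the strict transform on $Y$ of a
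general member of $|H|$ has volume at most $v$. If $V\to P$ is a bounded
birational morphism with constant $c$, then $(V,H_V)$ is a $c^dv$-model. We
write $\Sigma_P$ for the sum of the prime divisors of $P$ that are exceptional
over $Y$.

\begin{lemma}\label{estimates}
On a $v$-model $(P,H)$ the following numbers are bounded:
\begin{enumerate}
\item $H^d$ and the degrees of $\Sigma_P$, $B_P^+$ and $B_P^-$;
\item $A_P(D)$, for all prime divisors $D$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\colon W\to Y$ and $q\colon W\to P$ be a common resolution. Take $H$
general in its linear system, and put $M=q^*H$ and $N=p_*M$, so that
$\vol(N)\le v$. We use repeatedly that $\vol(L)\le\vol(p_*L)$ for divisors $L$
on $W$.

(1) First, $H^d=\vol(M)\le v$. Apply \eqref{hmx} to the strict transform of
$\Sigma_P$. Since $p$ contracts it and $-K_Y\sim_\Q B_Y\ge0$, the right side is
at most $2^d\vol((4d+2)N)$. This bounds $\deg\Sigma_P$.

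As $K_P+(d+2)H$ is ample, $K_W+(d+2)M$ is big, and so is
$K_Y+(d+2)N\sim_\Q(d+2)N-B_Y$. Hence there is $0\le G\sim_\Q N$ with
$B_Y\le(d+2)G$. We may assume that $N$ and $G$ have no common component. Write
$n(G-N)=\dv_Y\phi$, and blow up $W$ so that $\phi$ defines a morphism
$W\to\mathbb P^1$. The divisor $M'=\frac1n\phi^*(0)$ is effective and nef, and
$p_*M'=G$. So the strict transform $G_P$ of $G$ on $P$ satisfies
\[
\deg G_P\le M^{d-1}\cdot M'\le(M+M')^d\le\vol(2N)\le2^dv.
\]
Since $B_P^+\le(d+2)G_P+\Sigma_P$, the degree of $B_P^+$ is bounded. So is the
degree of $B_P^-\equiv K_P+B_P^+$, because $(P,H)$ lies in a bounded family.

(2) We have $A_P(D)=A_{Y,B_Y}(D)+\ord_DB_P\le1+\ord_DB_P^+$. By \eqref{proj},
$B_P^+\le(\deg B_P^+)H'$ for some $0\le H'\sim_\Q H$, and
$p_*q^*H'\sim_\Q N$. So it is enough to bound $\ord_DG$ for all
$0\le G\sim_\Q N$.

Let $j\ge0$ be the largest integer for which $N-jD$ is big. Then always
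$\ord_DG\le j+1$, since otherwise $N-(j+1)D$ would be big by convexity. We may
assume $\ord_DN=0$, and some $G$ has $\ord_DG\ge j$. Taking convex
combinations, we find $0\le G_i\sim_\Q N$ with $\ord_DG_i=2i$ for each integer
$0\le i\le j/2$.

For divisible $n$, let $s_i\in H^0(nN)$ have divisor $nG_i$, and put
$U_n=H^0(n(N-jD))\subset H^0(nN)$. The nonzero elements of
$s_iU_n\subset H^0(2nN)$ vanish along $D$ to an order in
$[n(j+2i),\,n(j+2i+1)]$. These intervals are disjoint, so the sum of the
subspaces $s_iU_n$ is direct. Letting $n\to\infty$ and applying Theorem
\ref{eff} to $N-jD$, we get
\[
2^dv\ge\vol(2N)\ge\frac{j+1}2\vol(N-jD)\ge\frac{j+1}{2m^d}.
\]
Thus $j$ is bounded.
\end{proof}

\begin{prop}\label{model}
If $Y$ has a big Weil divisor $N$ with $\vol(N)\le v$, then it has a $v'$-model
$V$, with $v'$ bounded, such that $V\dashrightarrow Y$ is a birational
contraction.
\end{prop}

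\begin{proof}
The system $|mN|$ maps $Y$ birationally onto a variety of degree at most
$m^dv$. A bounded resolution $(P,H)$ of the image is a $v_1$-model with $v_1$
bounded. By Lemma \ref{estimates}(2) there is a bounded $k\in\N$ such that
$A_P(D)\le k\epsilon$ for all prime divisors $D$ on $Y$.

Let $\Lambda\le B_P^+$ be the strict transform of $B_Y$ on $P$, and put
$\fa=\cJ(k\Lambda)$. The support of $\Lambda$ may have large degree, but
$\deg\Lambda$ is bounded. So $\fa$ is generated in bounded degree, by
\eqref{proj} and \eqref{gg}. Take a bounded log resolution $\pi\colon V\to P$
of $\Sigma_P$ and $\fa$, and write $\fa\cO_V=\cO_V(-J)$. Let $\Xi$ be the
reduced snc divisor formed by the exceptional divisors of $\pi$ and the
components of $\pi^*\Sigma_P+J$. The divisor
\[
\Theta=B_V-\pi^*\Lambda+\tfrac1kJ
\]
is supported on $\Xi$. By \eqref{approx}, every prime divisor $D$ over $V$
satisfies
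\[
A_{Y,B_Y}(D)\le A_{V,\Theta}(D)<A_{Y,B_Y}(D)+\tfrac1kA_P(D).
\]
The left inequality gives $\Theta\le(1-\epsilon)\Xi$. If $D$ is a prime divisor
on $Y$, then $A_{Y,B_Y}(D)\le1$, and the right inequality gives
\[
A_{V,\Xi}(D)+\epsilon\ord_D\Xi\le A_{V,\Theta}(D)<1+\epsilon.
\]

Suppose that such a $D$ is exceptional over $V$. Then $A_{V,\Xi}(D)$ and
$\ord_D\Xi$ are nonnegative integers with sum $A_V(D)\ge2$. This forces
$A_{V,\Xi}(D)=0$ and $\ord_D\Xi<1+1/\epsilon$. So $\ord_D$ is a monomial
valuation along a stratum of $\Xi$, with positive integer weights of sum less
than $1+1/\epsilon$. Blow up all strata in order of increasing dimension, and
replace $\Xi$ by its reduced preimage. This barycentric subdivision replaces
the sum of the weights by their maximum, so it lowers the sum as long as $D$ is
exceptional. After $\lceil1/\epsilon\rceil$ such rounds, every prime divisor of
$Y$ appears on $V$, and $V\to P$ is still bounded.
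\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $d$. Write $a(E,X,\Delta)=-b<0$. It suffices to bound the
denominator of $b$ in terms of $d$ and $r$. If $E$ is a divisor on $X$, as is
always the case for $d=1$, then $rb\in\mathbb Z$. Otherwise let $Y\to X$ be an
extraction of $E$. In case (2) of Proposition \ref{dichotomy} we are done by
induction.

In case (1), the pair $(Y,B_Y)$ is $\epsilon$-lc with $\epsilon=\epsilon(d,r)$
by Theorem \ref{acc}. Proposition \ref{model} gives a $v'$-model $V$ of $Y$,
with $v'=v'(d,r)$, such that $V\dashrightarrow Y$ is a birational contraction.
In particular $E$ is a divisor on $V$, and $V\dashrightarrow X$ is a birational
contraction. Put
\[
C=\lceil B_V^-\rceil,\qquad G=r(B_V-\Delta_V+C),\qquad
L=rC-r\Delta_V-rK_V.
\]
Then $G\sim_\Q L$, and the coefficient of $E$ in $G$ is $rb$. The divisor $G$
is effective and exceptional over $X$, so $\ks(G)=0$ by (N2).

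The effective Weil divisors $C\le B_V^-+\Sigma_V$ and $r\Delta_V\le rB_V^+$
have bounded degree by Lemma \ref{estimates}(1). Hence $(V,L)$ belongs to one
of finitely many smooth projective families with a Cartier divisor, and these
families depend only on $d$ and $r$. Lemma \ref{family} gives $l_0=l_0(d,r)$
such that $l_0G$ is integral. Therefore $l_0rb\in\mathbb Z$.
\end{proof}

\end{document}
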